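\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{{\bf E\,}}
\def\Pr{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\e{\varepsilon}
\def\be{{\bf e}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cW{{\mathcal W}}
\def\cA{{\mathcal A}}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cok}{cok}

\begin{document}
\title{Rank and Smith normal form of the incidence matrix\\ of 1-out hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the $n\times n$ vertex-edge incidence matrix of a random 1-out $s$-uniform hypergraph. Cooper and Frieze found the limiting distribution of its co-rank for $s=3$ over $GF(2)$. We find it for every $s\ge3$ and every field, with an error which tends to zero uniformly in both. Over the rationals the co-rank is asymptotically Poisson, and for $s=3$ the matrix is invertible with probability about $0.9137$.

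For fixed $s$ we also treat all primes simultaneously. This gives the limiting distribution of all but the last entry of the Smith normal form of $M$. For example, when $s=3$ the group $\Z^n/M\Z^n$ is finite and cyclic with probability about $0.658$.
\end{abstract}

\section{Introduction}

Let $s\ge3$ and $k=s-1$, and let $\be_1,\dots,\be_n$ be the standard basis of $\Z^n$. A random matrix $M\in\boldsymbol M(s,1,n)$ has independent columns
\[
C_i=\be_i+\be_{f_1(i)}+\dots+\be_{f_k(i)},\qquad i\in[n].
\]
The indices $f_1(i),\dots,f_k(i)$ are sampled uniformly, either with replacement from $[n]$ or without replacement from $[n]\setminus\{i\}$. In the second model we always assume $s\le n/2$. (Some restriction is needed, as $s=n$ gives the all-ones matrix.) Taking $r$ independent columns for each $i$ gives the space $\boldsymbol M(s,r,n)$ of incidence matrices of $r$-out $s$-uniform hypergraphs.

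Cooper and Frieze \cite{CF} determined the limiting distribution of the co-rank for $r=1$, $s=3$ over $GF(2)$. There are exact results for several other matrices of bounded average degree. Huang \cite{Hu} and M\'esz\'aros \cite{Me} proved that random regular digraphs of degree at least three are nonsingular, and \cite{Me} gives the law of their sandpile groups at finitely many fixed primes. Glasgow, Kwan, Sah and Sawhney \cite{GKSS} characterised the real rank of sparse random graphs. Coja-Oghlan and Rolvien \cite{CR} found a Poisson law for the nullity of the 2-core of a random XORSAT matrix above the satisfiability threshold. Nguyen and Wood \cite{NW} controlled all primes at once for matrices with independent entries, assuming at least $n^{\e}$ non-zero entries per column on average. We know of no earlier limit law involving all primes at once for a square matrix of bounded average degree.

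As $M$ has integer entries, its rank over a field depends only on the characteristic. We let $p$ be a prime or $\infty$, put $\F_\infty=\Q$, and use the conventions $1/\infty=0$ and $\infty^0=1$. Write $\nu_p(M)$ for the co-rank over $\F_p$. Define $\theta\in(0,1)$ and two Poisson parameters by
\begin{equation}\label{phi}
\theta e^{-\theta}=ke^{-k},\qquad
\phi_e=\sum_{\ell\ge2\text{ even}}\frac{\theta^\ell}{\ell}=-\frac12\log(1-\theta^2),\qquad
\phi_o=\sum_{\ell\ge1\text{ odd}}\frac{\theta^\ell}{\ell}.
\end{equation}
In the model without replacement the term $\ell=1$ is left out of $\phi_o$. Let $\phi=\phi_e+\phi_o$ if $p=2$, and $\phi=\phi_e$ otherwise. Let $\chi=1$ if $p$ is a prime dividing $s$, and $\chi=0$ otherwise. The co-rank of a uniform $N\times(N+w)$ matrix over a finite field $\F_p$ has, as $N\to\infty$, the limiting distribution (see e.g.\ \cite{FG})
\[
\pi_{p,w}(\lambda)=p^{-\lambda(\lambda+w)}\,\frac{\prod_{j>\lambda}(1-p^{-j})}{\prod_{j=1}^{\lambda+w}(1-p^{-j})}.
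\]
With our conventions $\pi_{\infty,w}$ is the point mass at zero. Let
\[
P(\sigma,\lambda)=e^{-\phi}\frac{\phi^\sigma}{\sigma!}\;\pi_{p,\sigma+\chi}(\lambda),\qquad \sigma,\lambda\ge0.
\]

\begin{theorem}\label{T1}
Let $M\in\boldsymbol M(s,1,n)$. As $n\to\infty$, uniformly in $s\ge3$, $p$ and $d\ge0$,
\[
\Pr(\nu_p(M)=d)=\sum_{\sigma+\lambda=d-\chi}P(\sigma,\lambda)+o(1).
\]
In particular, $M$ is invertible over $\Q$ with probability $\sqrt{1-\theta^2}+o(1)$.
\end{theorem}

Thus $s$ and the field may depend on $n$ in any way. The terms $\chi,\sigma,\lambda$ come from constant, small and large dependencies respectively. For $s=3$ we have $\theta\approx0.4064$, and $p=2$ gives $\phi\approx0.5215$ with replacement and $\phi\approx0.1151$ without. This case is Theorem 1 of \cite{CF}.

For odd $p$ our result disagrees with Theorem 4(1) in the arXiv version of \cite{CF}, which asserts that the co-rank is w.h.p.\ $\chi$. The calculation there counts only dependencies with coefficients $0$ and $1$. In fact $M$ has two equal rows with probability bounded away from zero when $s$ is fixed (see Section \ref{small}).

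Theorem \ref{T1} concerns one field at a time. The determinant of $M$ can be exponentially large, so the theorem does not tell us what happens at a prime chosen after seeing $M$. The next result does.

\begin{theorem}\label{T2}
Fix $s\ge3$ and let $M\in\boldsymbol M(s,1,n)$.
\begin{enumerate}[(i)]
\item For every prime $p$, $\Pr(\nu_p(M)\ne\nu_\infty(M))=O(1/p+1/n)$.
\item For $s\le Q\le n$, the probability that $\nu_p(M)>\max\{1,\nu_\infty(M)\}$ for some prime $p>Q$ is $O(1/\log Q)$.
\end{enumerate}
\end{theorem}

Let $\Gamma=\cok M=\Z^n/M\Z^n$. The Smith normal form writes $\Gamma\cong\bigoplus_i\Z/d_i$, where $d_1\mid d_2\mid\dots\mid d_n$ and zeros come last. For a set $\cQ$ of primes, let $\Gamma_\cQ$ be the sum of the $p$-primary torsion subgroups of $\Gamma$ over $p\in\cQ$. Put $A_v=(\Z/2)^v\oplus\Z/s$. For $u\ge0$ and a finite abelian group $G$, let
\[
\Phi(u,G)=e^{-\phi_e-\phi_o}\,\frac{\phi_e^u}{u!}\sum_{v\ge0}\frac{\phi_o^v}{v!}\,\frac{|A_v|^u\,|\Sur(G,A_v)|}{|G|^u\,|\Aut G|},
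\]
where $\Sur$ denotes the set of surjective homomorphisms.

\begin{theorem}\label{T3}
Fix $s\ge3$ and let $M\in\boldsymbol M(s,1,n)$.
\begin{enumerate}[(i)]
\item If $\cQ$ is finite and contains the prime divisors of $2s|G|$, then
\[
\Pr(\nu_\infty(M)=u,\ \Gamma_\cQ\cong G)\to\Phi(u,G)\prod_{p\in\cQ}\prod_{j>u}(1-p^{-j}).
\]
\item For $u\ge1$, $\Pr(\Gamma\cong\Z^u\oplus G)\to\Phi(u,G)\prod_{j>u}\zeta(j)^{-1}$.
\item The law of $\bigoplus_{i<n}\Z/d_i$ converges in total variation. Moreover,
\[
\Pr(\Gamma\text{ is finite and cyclic})\to
\frac{e^{-\phi_e-\phi_o}\left(1+\frac23\phi_o\,1_{\{s\text{ odd}\}}\right)}{\zeta(6)\prod_{j\ge4}\zeta(j)}\prod_{p\mid s}\frac{p^2-p}{p^2-p+1}.
\]
\end{enumerate}
\end{theorem}

For $s=3$, without replacement, the last limit is about $0.658$. The case $r\ge2$ is simpler.

\begin{theorem}\label{T4}
Fix $s\ge3$ and $r\ge2$. W.h.p.\ a matrix in $\boldsymbol M(s,r,n)$ has rank $n-\chi$ over $\F_p$ for all $p$ simultaneously.
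\end{theorem}

{\bf Notation:} W.h.p.\ means with probability $1-o(1)$, and $n$ is always large. Implied constants may depend on parameters declared to be fixed, but never on $p$. The summands of a column are its \emph{slots}. Thus $C_i$ has one diagonal slot and $k$ random slots. We write $M_R$ for $M$ with the columns in $R$ deleted.

For a matrix $B$, a \emph{dependency} is a vector $x$ with $xB=0$, and a \emph{relation} is a vector $y$ with $By=0$. Over $\F_p$, let $K_p(B)$ be the space of dependencies, $\nu_p(B)$ the dimension of the space of relations, and $Y_p(B)$ the union of the supports of the relations. If $B=[B^-\,|\,C]$ then
\begin{equation}\label{step}
\nu_p(B)=\nu_p(B^-)+1_{\{C\perp K_p(B^-)\}},
\end{equation}
and the indicator equals one exactly when the index of $C$ lies in $Y_p(B)$. A prime is \emph{exceptional} for $B$ if $\nu_p(B)>\nu_\infty(B)$. If $B$ has $n$ rows and columns of $\ell_1$-norm at most $s$, then
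\begin{equation}\label{had}
\sum_{p}(\nu_p(B)-\nu_\infty(B))\log p\le n\log s .
\end{equation}
Indeed, a non-zero minor of maximum order is divisible by each $p^{\nu_p-\nu_\infty}$ and is at most $s^n$ in absolute value. One further column of bounded norm adds $O(1)$ to the bound.

\subsection*{Outline of the proof}
By passing to subsequences, it is enough to prove Theorem \ref{T1} when $s$ is fixed and when $s\to\infty$. For fixed $s$, Sections \ref{long}, \ref{tail}, \ref{primes} and \ref{further} are written for the model with replacement, and Section \ref{app} transfers what is needed. Everything else applies to both models.

\begin{enumerate}
\item In Section \ref{small} we describe the dependencies which are constant on almost all rows. The Poisson count follows \cite{CF}. The cycles involved are those outside the giant component of the random $k$-out digraph, studied by Cai and Devroye \cite{CD}.
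\item In Section \ref{onecol} we show that a column with many slots acts almost uniformly on the other dependencies.
\item In Section \ref{long} we show that, for fixed $s$, a few columns can be replaced by much longer ones with almost no change in the law of $\Gamma$. This is the main step, and it takes the place of the moment calculations in \cite{CF}. It plays a role like that of the high-degree vertices in \cite{FKSS,GKSS}.
\item In Section \ref{tail} we use this replacement to bound the co-rank, and in Section \ref{joint} we use it again to prove Theorem \ref{T1}.
\item In Section \ref{primes} we exchange long columns for very short ones, gaining a constant factor each time. This adapts the swapping method of Kahn, Koml\'os and Szemer\'edi \cite{KKS}. As in \cite{NW}, we follow a list of primes whose length is bounded through a determinant. Theorem \ref{T3} is deduced in Section \ref{smith}.
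\end{enumerate}

\section{Small dependencies and small relations}\label{small}

Let $\delta=10^{-7}$ and $|R|\le\log^2n$. A non-empty set $S$ of rows is a \emph{stopping set} of $M_R$ if no column of $M_R$ has exactly one slot in $S$. A non-empty set $Y$ of columns is \emph{covered} if no row contains exactly one slot of $Y$. The support of a non-zero dependency is a stopping set, and that of a non-zero relation is covered. Both classes are closed under unions.

\subsection{First moment calculations}

\begin{lemma}\label{stop}
Let $1\le t\le\delta n/s$ and $\gamma=ke^{1-0.9k}<0.9$. The expected number of stopping sets of $M_R$ of size $t$ is at most $2^{|R|}\gamma^t$. The expected number which contain two random slots of some column is at most $(3k^2t^2/n)2^{|R|}\gamma^t$.
\end{lemma}
\begin{proof}
Let $|S|=t=\alpha n$ and $t'=|S\setminus R|$. Then
\begin{equation}\label{st}
\Pr(S\text{ is a stopping set})\le(k\alpha)^{t'}(1-0.99k\alpha)^{n-t-|R|}\le(k\alpha)^{t'}e^{-0.9kt}.
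\end{equation}
{\bf Explanation:} A column $i\in S\setminus R$ needs a random slot in $S$, which has probability at most $k\alpha$. A column $i\notin S\cup R$ has exactly one slot in $S$ with probability at least $k\alpha(1-2k\alpha)\ge0.99k\alpha$.

There are at most $2^{|R|}$ choices of $S\cap R$, and $\binom n{t'}(k\alpha)^{t'}\le(ek)^t$. This gives the first bound. A given column has two random slots in $S$ with probability at most $(k\alpha)^2$. Putting this in place of its factor in \eqref{st}, and summing over columns, multiplies the bound by at most $tk\alpha+2n(k\alpha)^2\le3k^2t^2/n$.
\end{proof}

Similarly, except with probability $2^n(2\delta)^{n/2}=e^{-\Omega(n)}$,
\begin{equation}\label{miss}
\text{every set of at most $\delta n/s$ rows is missed by some column of $M_R$.}
\end{equation}
Suppose that \eqref{miss} holds and that a dependency $x$ equals $c$ outside such a set. Then $sc=0$, so $c{\bf 1}$ and $x-c{\bf 1}$ are both dependencies.

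A \emph{difference column} is $\be_a-\be_b$, with $a,b$ independent and uniform on $[n]$. It has two slots, both random. The columns $C_i$ are called \emph{ordinary}.

\begin{lemma}\label{cover}
Add $j\le\log^2n$ independent difference columns to $M$. For $w\le2\delta n$, the expected number of covered sets with $w$ slots is at most $2^{j-w}$. The probability that some covered set has at most $2\delta n$ slots is $O(2^j/n)$, uniformly in $s$.
\end{lemma}
\begin{proof}
Fix a set of columns with $w$ slots. Place the diagonal slots, and then the random slots one by one. If the set is covered, at least $\lceil w/2\rceil$ slots land in rows already occupied. Each does so with conditional probability at most $2w/n$. So the set is covered with probability at most $2^w(2w/n)^{\lceil w/2\rceil}\le(8w/n)^{\lceil w/2\rceil}$. The number of sets is at most
\[
2^j\sum_{t\le w/s}\binom nt\le2^j(3en/w)^{w/3}.
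\]
The expectation is therefore at most $2^j\big(6(w/n)^{1/6}\big)^w\le2^{j-w}$. For $w\ge6$ it is $O(2^{j-w}w/n)$. A set with $w\le5$ has no ordinary column, or has one and $w\ge3$. These sets contribute $O(2^j/n)$.
\end{proof}

\subsection{The structure of small dependencies for fixed $s$}

For fixed $s$ we put $\e=\delta/s$. For $s\to\infty$, $\e$ will be the absolute constant of Lemma \ref{gap}. A vector is \emph{flat} if it is constant outside a set of at most $\e n$ coordinates.

Fix $s$, and let $S_R$ be the union of the stopping sets of $M_R$ of size at most $\e n$. Call $M_R$ \emph{regular} if \eqref{miss} holds and no stopping set has size in $(\e n/2,\e n]$. In that case, forming the union one set at a time shows that $|S_R|\le\e n/2$. The flat dependencies, over $\F_p$ or $\Z/a$, are then exactly the vectors $c{\bf 1}+x$ where $sc=0$ and $x$ is a dependency supported in $S_R$. Call $M_R$ \emph{tame} if it is regular and none of its columns has two random slots in $S_R$. By Lemma \ref{stop},
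\begin{equation}\label{tame}
\begin{gathered}
\Pr(\text{not regular})=e^{-\Omega(n)},\qquad \Pr(\text{not tame})=O(2^{|R|}/n),\\
\Pr(\text{regular and }|S_R|=t)\le2^{|R|}\,0.9^t.
\end{gathered}
\end{equation}

Say that $S$ is \emph{closed} if each column $i\in S\setminus R$ has exactly one random slot in $S$, say in row $f(i)$, and the other columns of $M_R$ have none. A closed set is \emph{fundamental} if the digraph $i\to f(i)$ is weakly connected. It is then either a tree whose root is its only vertex in $R$, or it is unicyclic and disjoint from $R$.

If $M_R$ is tame then $S_R$ is closed, and its components are the fundamental sets of size at most $\e n$. The dependencies supported in $S_R$ are the solutions of
\[
x_i=-x_{f(i)},\qquad i\in S_R\setminus R.
\]
On each component a solution is determined by one value $c$. This value is arbitrary if the component is a tree or has an even cycle, and must satisfy $2c=0$ if it has an odd cycle. Let $\tau,u,v$ be the numbers of components of these three kinds, in that order.

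\begin{lemma}\label{poisson}
Fix $s$ and $m=|R|$. Then $(u,v)$ converges in distribution to a pair of independent Poisson variables with means $\phi_e,\phi_o$. Also $\limsup_n\Pr(\tau\ge m/2)\le0.92^m$.
\end{lemma}
\begin{proof}
By \eqref{tame} we may count only fundamental sets of size at most $t_0$, and let $t_0\to\infty$ after $n$. A given set $S$ of bounded size is closed, with a given map $f$, with probability
\[
(1+o(1))(k/n)^{|S\setminus R|}e^{-k|S|}.
\]
Without replacement, maps with a fixed point are excluded. This expression is multiplicative over disjoint sets. If distinct fundamental sets overlap, their union is a stopping set containing two random slots of some column. So by Lemma \ref{stop}, overlapping tuples contribute $O(1/n)$ to each joint factorial moment. The limits are therefore independent and Poisson.

Rooted trees have exponential generating function $T(z)=\sum_t t^{t-1}z^t/t!$, and connected maps with cycle length $\ell$ have $T(z)^\ell/\ell$; see \cite[Section II.5]{FS}. Since $T(ke^{-k})=\theta$, the means are those in \eqref{phi}. In the same way, the probability that $l$ given vertices of $R$ are all roots of components has upper limit at most
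\[
\Big(\sum_{t\ge1}\frac{t^{t-2}}{(t-1)!}k^{t-1}e^{-kt}\Big)^l=(\theta/k)^l\le0.21^l .
\]
Finally, $2^m\,0.21^{m/2}\le0.92^m$.
\end{proof}

\section{Large dependencies: The effect of one column}\label{onecol}

Let $C=\be_i+\sum_{l=1}^L\pm\be_{a_l}$, with fixed signs. The $a_l$ are sampled with replacement from $[n]$, or without replacement from $[n]\setminus\{i\}$, in which case $2L<n$. For a vector $x$, let $\beta(x)=\Pr(x_a\ne x_b)$ for two indices $a,b$ sampled in the same way.

\begin{lemma}\label{mix}
\begin{enumerate}[(i)]
\item For $x\in\F_p^n$, $\Pr(x\cdot C=0)\le1-\frac15\min\{1,L\beta(x)\}$.
\item If a $d$-dimensional subspace $V\subseteq\F_p^n$ has no non-zero flat vector, then
\[
\Pr(C\perp V)=p^{-d}+O(L^{-1/2}+1/n),
\]
with a constant depending only on $\e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sample $2L$ indices $b_l,b_l'$, and choose $a_l\in\{b_l,b'_l\}$ by a fair coin. Let $Z$ count the $l$ with $x_{b_l}\ne x_{b'_l}$. In both models $\E Z=\mu=L\beta(x)$ and $\E Z^2\le\mu+(1+O(1/n))\mu^2$. If $Z>0$, the coins give $x\cdot C=0$ with probability at most $1/2$. As $\Pr(Z>0)\ge\mu^2/\E Z^2$ for $\mu>0$, (i) follows.

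If $x$ is not flat then $\beta(x)\ge\e/2$, and Chebyshev's inequality gives $\Pr(Z<\e L/4)=O(1/L+1/n)$. Let $p$ be finite. Given the $2L$ indices, Fourier inversion and H\"older's inequality give
\[
\Big|\Pr(x\cdot C=0)-\frac1p\Big|\le\frac1p\sum_{t=1}^{p-1}\Big|\cos\frac{\pi t}p\Big|^Z\le\frac2p\sum_{t\ge1}e^{-Z\pi^2t^2/(2p^2)}\le Z^{-1/2}.
\]
So $\Pr(x\cdot C=0)=1/p+O(L^{-1/2}+1/n)$. Now (ii) follows from the identity
\[
p^{d-1}+(p^d-p^{d-1})\Pr(C\perp V)=1+\sum_{0\ne x\in V}\Pr(x\cdot C=0).
\]
For $p=\infty$ and $d\ge1$, take one non-zero integer vector of $V$ and reduce it modulo a prime which tends to infinity.
\end{proof}

When $s\to\infty$, Section \ref{small} covers only supports of size $o(n)$. We extend the range by the standard argument that a vector with small support is determined by few equations. For relations we also shuffle pairs of rows, in the manner of Cook \cite{Co}.

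\begin{lemma}\label{gap}
There is an absolute constant $\e>0$ with the following property. Let $s\to\infty$, let $R$ be fixed, and let $p=p(n)$ be arbitrary. Then w.h.p., over $\F_p$, every flat dependency of $M_R$ is constant, and every non-zero relation of $M$ has support larger than $\e n$.
\end{lemma}
\begin{proof}
\emph{Dependencies.} Suppose a dependency differs from a constant exactly on $S$, where $1\le t=|S|\le\e n$. The case $t\le\delta n/s$ is excluded by \eqref{miss} and Lemma \ref{stop}, as $\gamma\to0$. So let $t>\delta n/s$. The vectors which are constant off $S$ form a space of dimension $t+1$. Hence there is a set $I$ of $t$ columns of $M_R$ such that any vector of this space orthogonal to them is a dependency.

Fix $S$ and $I$, and expose the columns in $I$. Choose, if possible, a vector $x$ orthogonal to them which differs from a constant exactly on $S$. For each column outside $S\cup I\cup R$ we have $k\beta(x)\ge kt/n\ge\delta/2$. By Lemma \ref{mix}(i), the total probability is at most
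\[
\sum_{t\le\e n}\binom nt^2(1-\delta/10)^{n/2}=o(1),
\]
provided $\e$ is small.

\emph{Relations.} By Lemma \ref{cover} we need only consider a minimal dependent set $Y$ of $t$ columns, with $\delta n/s<t\le\e n$. Fix $Y$ and pair off the rows outside $Y$, leaving at most one over. A pair is \emph{active} if its two rows differ over $\F_p$ in some column of $Y$.

Let $q=\lceil\delta n/2\rceil\le kt$, and place all but the last $q$ random slots of $Y$. If $2q$ pairs are now active, then at least $q$ are active at the end. Otherwise at most $3q$ pairs are active at any later time. Each remaining slot then lands in an inactive pair, making it active, with conditional probability at least $1-2(6q+t+1)/n\ge0.9$. Any other slot makes at most one pair inactive. So, except with probability $e^{-\Omega(n)}$, at least $q/3$ pairs are active at the end.

Now, independently for each pair and each column of $Y$, exchange the two entries with probability $1/2$. This preserves the law of these columns and the set of active pairs. If $Y$ is minimal dependent afterwards, then some $t-1$ rows determine, up to a scalar, a relation $y$ with support $Y$. Fix these rows and expose the exchanges in their pairs. The other active pairs are independent, and each is orthogonal to $y$ with probability at most $1/2$. For small $\e$ the total probability is at most
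\[
\sum_{t\le\e n}\binom nt\Big(e^{-\Omega(n)}+\binom n{t-1}2^{t-q/3}\Big)=o(1).\qedhere
\]
\end{proof}

\section{Replacing ordinary columns by long columns}\label{long}

Fix $s$ and $h\ge1$. A \emph{chain} is a sequence $i_0,\dots,i_h$ of distinct indices of ordinary columns such that, for $1\le l\le h$, $f_1(i_{l-1})=i_l$ and no other random slot lies in row $i_l$. For a chain,
\begin{equation}\label{alt}
\sum_{l=0}^h(-1)^lC_{i_l}=\be_{i_0}+\sum_{l=1}^L\pm\be_{a_l},\qquad L=h(k-1)+k,
\end{equation}
where the $a_l$ are the remaining random slots of these columns and the signs are fixed. A \emph{long column at $i_0$} is the right side of \eqref{alt}, with the $a_l$ independent and uniform on $[n]$. The sum of its entries is $0$ or $s$.

Section \ref{primes} needs a slightly more general matrix than $M$. Let $J=\lceil\log n\rceil$. For $d\in\{0,1\}$ and $0\le j\le J$, obtain $B_{d,j}$ from $M$ by replacing the first $j$ columns by independent difference columns and deleting the last $d$ columns. Thus $B_{0,0}=M$. Let $\sigma(B)$ be the dimension of the span of the rational dependencies of $B$ with support of size at most $\e n$.

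\begin{lemma}\label{compare}
Fix $m$. Let $B=B_{d,j}$, and obtain $B'$ by replacing $m$ given ordinary columns by independent long columns at the same indices. Let $g(B)\ge0$ be a bounded function of $\sigma(B)$ and the isomorphism class of $\cok B$. Then, uniformly in $g$, $j$ and $n^{-1/3}\le\xi\le1/2$,
\[
\E g(B')=(1+O(\xi))\,\E g(B)+O\big(\|g\|_\infty e^{-\Omega(\xi^2n)}\big).
\]
In particular, the laws of $\cok B$ and $\cok B'$ are at total variation distance $o(1)$.
\end{lemma}
\begin{proof}
Let $\widehat B$ be the matrix $B_{d,j}$ on $n+mh$ vertices, with the non-ordinary indices labelled as in $B$. Call the last $mh$ vertices new. Let $\cA_0$ be the event that no random slot lies in a new row. Let $\cA_1$ be the event that the new vertices, taken in order in $m$ blocks of $h$, complete chains starting at the $m$ given indices. Under either event, the random slots which it does not prescribe are independent and uniform on $[n]$.

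Given $\cA_0$, each new row has only its diagonal entry. Deleting the new rows and columns leaves a copy of $B$. Given $\cA_1$, replace the first column of each chain by the sum \eqref{alt}. The new rows now vanish outside the new columns, where they form a unitriangular block. Deleting these rows and columns leaves a copy of $B'$.

Both reductions preserve the cokernel, and dependencies correspond by restriction. A support therefore changes in size by at most $mh$. By \eqref{tame}, except with probability $e^{-\Omega(n)}$, the reduced matrix has no dependency with support size in $(\e n/2,\e n]$. Then $\sigma$ is preserved as well, where we keep the threshold $\e n$ for $\widehat B$.

Let $W_0$ count the ordered $mh$-tuples of distinct ordinary indices whose rows contain no random slot. Let $W_1$ count the ordered $m$-tuples of disjoint chains. Relabelling the ordinary indices preserves both $g$ and the law of $\widehat B$, so
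\begin{equation}\label{palm}
\E(g(\widehat B)\mid\cA_i)=\E\big(g(\widehat B)\,W_i/\E W_i\big),\qquad i=0,1.
\end{equation}

Let $Z_0$ be the number of ordinary indices whose rows contain no random slot, and $Z_1$ the number of chains. Then $\E Z_0\sim e^{-k}n$ and $\E Z_1\sim e^{-kh}n$. A chain is determined by one of its vertices and the position of that vertex, so each vertex is on at most $h+1$ chains. Thus $Z_i=O(n)$ and
\[
W_0=Z_0^{mh}+O(n^{mh-1}),\qquad W_1=Z_1^m+O(n^{m-1}).
\]
Moving one slot from row $a$ to row $b$ affects only chains through $a$ or $b$, so it changes each $Z_i$ by $O(1)$. The bounded differences inequality gives
\[
\Pr(|W_i/\E W_i-1|>\xi)=O(e^{-\Omega(\xi^2n)}).
\]
Also $W_i/\E W_i=O(1)$ always. So both expectations in \eqref{palm} lie within $\xi\,\E g(\widehat B)+O(\|g\|_\infty e^{-\Omega(\xi^2n)})$ of $\E g(\widehat B)$, and the lemma follows.
\end{proof}

\section{The upper tail of the co-rank}\label{tail}

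\subsection{The case of fixed $s$}
We begin with a crude bound which holds with very high probability.

\begin{lemma}\label{crude}
For fixed $\alpha>0$, $\Pr(\max_p\nu_p(M)\ge3\alpha n)=n^{-\Omega(n)}$.
\end{lemma}
\begin{proof}
By \eqref{had}, $\nu_p\le\nu_\infty+\alpha n$ when $p\ge s^{1/\alpha}$. It is therefore enough to prove, for each $p$, that
\begin{equation}\label{cr}
\Pr(\nu_p(M)\ge2\alpha n)\le4^n\Big(\frac k{\alpha n}\Big)^{\alpha n}.
\end{equation}
Call a subspace $V\subseteq\F_p^S$ \emph{spread} if none of the coordinate functions $x_i$, $i\in S$, vanishes on $V$, and no more than $1/\alpha$ of them coincide on $V$. A subspace of $\F_p^S$ containing a spread one is spread.

Suppose $\nu_p(M)\ge2\alpha n$. Let $K(S)$ be the space of dependencies supported in $S$, and choose $S$ to maximise $\dim K(S)-\alpha|S|$. Then $\dim K(S)\ge\alpha n$. For $T\subseteq S$, the functions $x_i$, $i\in T$, have rank $\dim K(S)-\dim K(S\setminus T)\ge\alpha|T|$ on $K(S)$. Hence $K(S)$ is spread.

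Now fix $S$ and expose the columns $C_i$, $i\in S$, in turn. Let $V\subseteq\F_p^S$ be the space orthogonal to those already exposed. A step is \emph{wasted} if $V$ is spread and $C_i\perp V$. As $x_i$ does not vanish on $V$, a wasted step needs $f_l(i)\in S$ for some $l$. Given the other slots, at most $1/\alpha$ values of $f_l(i)$ in $S$ make $C_i\perp V$. So each step is wasted with conditional probability at most $k/(\alpha n)$.

For the set $S$ chosen above, $V$ always contains $K(S)$. It starts with dimension $|S|$ and there are $|S|$ steps, so at least $\alpha n$ steps are wasted. A union bound over $S$ and the set of wasted steps gives \eqref{cr}.
\end{proof}

If the co-rank is large, replacing an ordinary column by a long one tends to lower it. But Lemma \ref{compare} says that its law hardly changes. We deduce that it is rarely large.

\begin{lemma}\label{drift}
Let $z=1.1$. Then $\E z^{\nu_p(M)}=O(1)$ uniformly in $p$. Moreover,
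\[
\Pr\big(\max_p\nu_p(M)>\log^2n\big)=O(n^{-10}).
\]
\end{lemma}
\begin{proof}
Let $c=\e(1-1/z)$, $M^-=M_{\{1\}}$ and $M'=[M^-\,|\,C']$, where $C'$ is a long column at $1$.

\emph{Deleting a column.} Let $X_1$ be the largest size of a covered set of at most $\e n$ columns, or $0$ if there is none. By Lemma \ref{cover}, $\E z^{X_1}=O(1)$. For each $p$, either $|Y_p(M)|>\e n$ or $\nu_p(M)\le|Y_p(M)|\le X_1$. So by \eqref{step},
\begin{equation}\label{del}
\frac1n\sum_{i=1}^nz^{\nu_p(M_{\{i\}})}\le(1-c)z^{\nu_p(M)}+z^{X_1}.
\end{equation}

\emph{Adding a long column.} By Lemma \ref{mix}(ii) we can fix $d_0$ and $h$ so that $\Pr(C'\perp V)\le c/2$ for every $p$ and every $d_0$-dimensional $V$ with no non-zero flat vector. If $M^-$ is regular, its flat dependencies form a space of dimension at most $|S_{\{1\}}|+1$. Then either $K_p(M^-)$ contains such a $V$, or $\nu_p(M^-)<|S_{\{1\}}|+d_0$. Put $X_2=|S_{\{1\}}|+d_0$ if $M^-$ is regular, and $X_2=1+\max_p\nu_p(M^-)$ otherwise. For every $p$,
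\begin{equation}\label{add}
\E(z^{\nu_p(M')}\mid M^-)\le(1+c/2)z^{\nu_p(M^-)}+z^{X_2}.
\end{equation}
As $0.9z<1$, \eqref{tame} and Lemma \ref{crude} with small $\alpha$ give $\E z^{X_2}=O(1)$.

By \eqref{del}, \eqref{add} and symmetry,
\[
\E z^{\nu_p(M')}\le(1-c/2)\,\E z^{\nu_p(M)}+O(1).
\]
Apply Lemma \ref{compare} to $g=\min\{z^{\nu_p},z^{4\alpha n}\}$. Take $\xi$ to be a small constant, and then $\alpha$ so small that the additive error is $o(1)$. By Lemma \ref{crude}, the truncation changes the mean for $M$ by $o(1)$. Thus
\begin{equation}\label{low}
\E z^{\nu_p(M')}\ge(1-c/4)\,\E z^{\nu_p(M)}-o(1),
\end{equation}
and the first assertion follows.

For the second, let $\Psi(B)$ be the sum of $z^{\nu_p(B)}$ over the exceptional primes of $B$. There are $O(n)$ of these, by \eqref{had}. Sum \eqref{del} over the exceptional primes of $M$, and \eqref{add} over those of $M^-$. Any other prime contributes at most $z^{\nu_\infty(M)+1}$ to $\Psi(M_{\{i\}})$, respectively $\Psi(M')$. Using the first assertion for $p=\infty$, we get
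\[
\E\Psi(M')\le(1-c/2)\,\E\Psi(M)+O(n).
\]
The proof of \eqref{low} applies unchanged to $\Psi$, so $\E\Psi(M)=O(n)$. Since $z^{\max_p\nu_p}\le\Psi+z^{\nu_\infty}$, Markov's inequality completes the proof.
\end{proof}

\subsection{The case $s\to\infty$}
Here the ordinary columns are already long. By Lemma \ref{gap}, symmetry, \eqref{step} and Lemma \ref{mix}(ii), for fixed $d\ge1$,
\begin{align}
\e\,\Pr(\nu_p(M)\ge d)&\le\Pr(\nu_p(M)\ge d,\ 1\in Y_p(M))+o(1)\nonumber\\
&=\Pr\big(\dim K_p(M_{\{1\}})\ge d,\ C_1\perp K_p(M_{\{1\}})\big)+o(1)\le2^{1-d}+o(1).\label{tight}
\end{align}

\section{Small and large dependencies together: Proof of Theorem \ref{T1}}\label{joint}

Let $R=[m]$. If $s$ is fixed, obtain $M'$ by replacing the columns in $R$ by long columns. By Lemma \ref{compare} it is enough to study $M'$. If $s\to\infty$, put $M'=M$, $S_R=\emptyset$ and $\tau=u=v=0$, and note that $\phi\to0$. An error is \emph{negligible} if it vanishes when we let $n\to\infty$, then $h\to\infty$, and then $m\to\infty$.

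\paragraph{The columns of $M_R$ are independent.}
By symmetry we may delete $m$ columns of $M$ in random order. W.h.p.\ every non-zero relation has support larger than $\e n$, by Lemma \ref{cover} or \ref{gap}. While a relation remains, each deletion then lowers $\nu_p$ with probability at least $\e$. Hence for every $d$,
\[
\Pr(\nu_p(M_R)>0)\le\Pr(\nu_p(M)>d)+\Pr(\mathrm{Bin}(m,\e)<d)+o(1).
\]
By Lemma \ref{drift} or \eqref{tight}, the left side is negligible. So we may assume $\dim K_p(M_R)=m$.

\paragraph{The flat dependencies.}
Let $\sigma=u+v$ if $p=2$, and $\sigma=u$ otherwise. By Section \ref{small} or Lemma \ref{gap}, w.h.p.
\[
K_p(M_R)=T\oplus U\oplus V.
\]
Here $T$ is spanned by the $\tau$ dependencies on trees, and $U$ by those on unicyclic components and the constant ones. The complement $V$ has no non-zero flat vector. We have $\dim U=w=\sigma+\chi$ and $\dim V=N=m-\tau-w$. By Lemma \ref{poisson}, $\sigma$ is asymptotically Poisson with mean $\phi$, and $N\ge m/3$ up to a negligible error.

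W.h.p.\ the random slots of the $m$ remaining columns of $M'$ miss $S_R$. These columns are then orthogonal to $U$, and column $i$ acts on $T$ as $x\mapsto x_i$. The $\tau$ columns at the roots determine the $T$-part of a dependency from its $V$-part. The other $N+w$ columns constrain only the $V$-part. Thus
\[
\nu_p(M')=w+\lambda,
\]
where $\lambda$ is the dimension of the subspace of $V$ orthogonal to these $N+w$ columns.

\paragraph{The law of $\lambda$.}
Condition on $M_R$ and expose the $N+w$ columns in turn. If the surviving subspace of $V$ has dimension $d$, then by Lemma \ref{mix}(ii) it keeps this dimension with probability $p^{-d}+O(L^{-1/2}+1/n)$. Otherwise the dimension falls by one. For finite $p$ the main term is the transition probability for uniform columns. Up to a negligible error, $\lambda$ is therefore distributed as the co-rank of a uniform $N\times(N+w)$ matrix. For $p=\infty$ we get $\lambda=0$.

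In the uniform process started from dimension $N+1$, the first step leads to dimension $N$ with probability $1-p^{-N-1}$. So the law for $N$ is within $\sum_{j>N}p^{-j}\le2^{-N}$ of its limit $\pi_{p,w}$ in total variation. All the errors are uniform in $p$, and Theorem \ref{T1} follows.\qed

\section{Large primes: Proof of Theorem \ref{T2}}\label{primes}

\subsection{Exchanging a long column for a difference column}
The following relative form of Lemma \ref{mix} is proved by the level set method of Hal\'asz \cite{Ha}, as used in \cite{KKS}.

\begin{lemma}\label{swap}
Let $\eta>0$, and let $h$ be large in terms of $\eta$ and $\e$. Let $C'$ be a long column and $C''$ a difference column. For every $p$, and every subspace $V\subseteq\F_p^n$ containing a vector which is not flat,
\[
\Pr(C'\perp V)\le\eta\,\Pr(C''\perp V)+1/p.
\]
\end{lemma}
\begin{proof}
The case $p=\infty$ follows by reducing an integer basis of $V$, including a non-flat vector, modulo a prime which tends to infinity. So let $p$ be finite, let $\omega=e^{2\pi\mathrm i/p}$, and put $\psi(x)=n^{-1}\sum_a\omega^{x_a}$. Then
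\[
\Pr(C'\perp V)\le\frac1{|V|}\sum_{x\in V}|\psi(x)|^L,\qquad
\rho:=\Pr(C''\perp V)=\frac1{|V|}\sum_{x\in V}|\psi(x)|^2\le1-\e.
\]
Let $D(x)=(1-|\psi(x)|^2)^{1/2}$. This is $2^{-1/2}$ times the $L^2$-norm of $\omega^{x_a-x_b}-1$ for uniform $a,b$. Hence $D(x+y)\le D(x)+D(y)$. For an integer $l\ge4/\eta$, put $t=\sqrt{\e/2}/(3l)$ and $T=\{x\in V:D(x)\le t\}$. Note that $0\in T=-T$.

If $T$ does not generate $V$, then $|T|\le|V|/p$. Suppose that it does. Some $x\in V$ has $D(x)\ge\sqrt\e>3lt$, and so is at distance more than $3l$ from $0$ in the Cayley graph of $T$. Let $0=x^0,x^1,\dots$ be a shortest path to $x$. The sets $x^{3j}+T$, $0\le j<l$, are disjoint. On them $D\le3lt$, so $|\psi|^2\ge1/2$. It follows that $|T|\le2\rho|V|/l$.

In either case, splitting the first sum according to whether $x\in T$ gives
\[
\Pr(C'\perp V)\le1/p+2\rho/l+(1-t^2)^{(L-2)/2}\rho.
\]
This is at most $1/p+\eta\rho$ when $L$ is large.
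\end{proof}

Fix $h$ for $\eta=\e/9$. Let $0\le j<J$ and $i=j+1$, and write $B=B_{d,j}=[B^-\,|\,C]$ with $C=C_i$. Put $B'=[B^-\,|\,C']$ and $B''=[B^-\,|\,C'']$, where $C'$ is a long column at $i$ and $C''$ is a difference column. Then $B''$ is distributed as $B_{d,j+1}$. Let $R$ consist of $1,\dots,i$ and, if $d=1$, the index $n$. An outcome is \emph{good} if
\begin{itemize}
\item $M_R$ is tame;
\item the random slots of $C,C',C''$ and of the first $j$ columns of $B$ miss $S_R$;
\item every covered set of $B$ contains more than $\e n$ ordinary columns.
\end{itemize}
The slots in the second item are independent of $M_R$. By \eqref{tame} and Lemma \ref{cover}, an outcome is good with probability $1-O(3^j/n)$.

For tame $M_R$, let $\sigma_0$ count the components of $S_R$ which have an even cycle or are trees with root other than $i$. On a good outcome $\sigma(B)=\sigma(B')=\sigma_0$. If $i\notin S_R$, then also $\sigma(B^-)=\sigma(B'')=\sigma_0$. If $i\in S_R$, the dependency on the tree at $i$ shows that neither $C$ nor $C'$ is orthogonal to $K_p(B^-)$, for any $p$.

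Let $\cP$ be a set of values $p>s$, and let $b\ge(\sigma_0-d)^+$ be an integer determined by $\sigma_0$. If $M_R$ is tame and $i\notin S_R$, put
\[
\cW=\{p\in\cP:\nu_p(B^-)\ge b\}.
\]
Otherwise put $\cW=\emptyset$. The list $\cW$ depends only on $B^-$, and it will be finite in our applications. For a column $D$, let $N(D)$ be the number of $p\in\cW$ with $D\perp K_p(B^-)$. By \eqref{step}, on a good outcome,
\begin{align}
N(C)&=|\{p\in\cP:\nu_p(B)>b,\ i\in Y_p(B)\}|,\label{N1}\\
N(C)-N(C')&=\sum_{p\in\cP}\big((\nu_p(B)-b)^+-(\nu_p(B')-b)^+\big),\label{N2}\\
N(C'')&\le1_{\{i\notin S_R\}}\,|\{p\in\cP:\nu_p(B'')>b\}|.\label{N3}
\end{align}
For $p\in\cW$ the flat dependencies of $M_R$ have dimension $\sigma_0$, since $p>s$. On the other hand $\dim K_p(B^-)\ge b+d+1>\sigma_0$. So Lemma \ref{swap} applies, and
\begin{equation}\label{N4}
\E N(C')\le\frac\e9\,\E N(C'')+\E\sum_{p\in\cW}\frac1p.
\end{equation}

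\subsection{The case of one field}

\begin{lemma}\label{one}
For $s<p\le\infty$, $d\in\{0,1\}$ and $0\le j\le J$,
\[
\Pr\big(\nu_p(B_{d,j})>(\sigma(B_{d,j})-d)^+\big)=O(1/p+3^j/n).
\]
\end{lemma}
\begin{proof}
Call this probability $a_j$. Take $\cP=\{p\}$ and $b=(\sigma_0-d)^+$, and let
\[
\Lambda(B)=\big(\nu_p(B)-(\sigma(B)-d)^+\big)^+ .
\]
We have $N\le1$ and $\Lambda\le n$. If $M_R$ is regular, the dependencies of $B^-$ with support at most $\e n$ form a subspace, so $|\sigma(B)-\sigma(B')|\le1$ and $|\Lambda(B)-\Lambda(B')|\le2$. Outcomes which are not good therefore contribute $O(3^j/n)$ to each line of
\begin{align}
\e a_j&\le\E N(C)+O(3^j/n)\nonumber\\
&\le\E\big(\Lambda(B)-\Lambda(B')\big)+\frac\e9\,a_{j+1}+\frac1p+O(3^j/n).\label{rec}
\end{align}
{\bf Explanation:} The first line uses \eqref{N1} and the symmetry between the ordinary columns of $B$. On a good outcome, a non-empty $Y_p(B)$ contains more than $\e n$ of them. The second line uses \eqref{N2}, \eqref{N4} and \eqref{N3}, in that order.

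Since $\nu_p(B)\le\nu_p(M)+j$, Lemma \ref{drift} gives $\E\Lambda(B)\le2a_j\log^2n+O(1/n)$. Lemma \ref{compare} with $\xi=n^{-1/3}$ then gives
\begin{equation}\label{bal}
\E\big(\Lambda(B)-\Lambda(B')\big)=O(a_jn^{-1/3}\log^2n)+O(1/n).
\end{equation}
Hence $a_j\le a_{j+1}/8+O(1/p+3^j/n)$. Iterating up to $J$ gives $a_j\le8^{j-J}+O(1/p+3^j/n)$, and $8^{j-J}\le3^{j-J}\le3^j/n$.
\end{proof}

For a square matrix $\sigma\le\nu_\infty\le\nu_p$. So the case $d=j=0$ proves Theorem \ref{T2}(i), which is trivial for $p\le s$.

\subsection{The case of all primes}
Take $d=0$ and $b=\max\{1,\sigma_0\}$, and let $\cP$ be the set of primes larger than $Q$. Redefine $\cW$ to be empty when $\nu_\infty(B^-)\ge b$. Then $\cW$ consists of exceptional primes of $B^-$, and \eqref{N4} still holds. Now put
\[
\Lambda(B)=\sum_{p\in\cP}\big(\nu_p(B)-\max\{1,\nu_\infty(B)\}\big)^+,
\]
and let $a_j$ be the expected number of positive terms in $\Lambda(B_{0,j})$. By \eqref{had}, each of $|\cW|$, $\Lambda(B)$, $\Lambda(B')$ and $\Lambda(B'')$ is always $O(n/\log Q)$.

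Add the following conditions to the definition of a good outcome:
\[
\nu_\infty(B)=\nu_\infty(B')=\sigma_0;\qquad\text{if $i\notin S_R$, then }\nu_\infty(B'')=\sigma_0\text{ and }\nu_\infty(B^-)<b.
\]
The probability of a good outcome is still $1-O(3^j/n)$. To see this, apply Lemma \ref{one} with $p=\infty$ to $B$, $B''$ and $B^-$, the last being a relabelled copy of $B_{1,j}$. Lemma \ref{compare} transfers the bound from $B$ to $B'$.

On a good outcome the redefinition of $\cW$ has no effect, so \eqref{N1}--\eqref{N3} hold. The other outcomes contribute $O(3^j/n)\cdot O(n/\log Q)$ to the expectations. As in \eqref{rec},
\[
\e a_j\le\E\big(\Lambda(B)-\Lambda(B')\big)+\frac\e9\,a_{j+1}+\E\sum_{p\in\cW}\frac1p+O\Big(\frac{3^j}{\log Q}\Big).
\]
Equation \eqref{bal} remains true, because Lemma \ref{drift} bounds all the $\nu_p$ at once. If $p\in\cW$ then $\sigma(B^-)\le\sigma_0$, so $\nu_p(B^-)>(\sigma(B^-)-1)^+$. By Lemma \ref{one} with $d=1$,
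\[
\E\sum_{p\in\cW}\frac1p\le\sum_{Q<p\le n}\frac1p\,O\Big(\frac1p+\frac{3^j}n\Big)+\frac{\E|\cW|}n=O\Big(\frac{3^j}{\log Q}\Big).
\]
Thus $a_j\le a_{j+1}/8+O(3^j/\log Q)$. As $a_J=O(n)$ and $8^J\ge n^2$, we obtain $a_0=O(1/\log Q)$. This proves Theorem \ref{T2}(ii).\qed

\section{The Smith normal form: Proof of Theorem \ref{T3}}\label{smith}

\paragraph{Finitely many primes.}
We repeat Section \ref{joint} over $\Z/a$, where $a=|G|\prod_{p\in\cQ}p$. The dependencies of $M'$ over $\Z/a$ form the group $\Hom(\cok M',\Z/a)$. Together with $\nu_\infty(M')$, this group decides whether $(\cok M')_\cQ\cong G$.

Up to a negligible error, Section \ref{joint} gives $\nu_\infty(M')=u$, and $\nu_p(M_R)=0$ for all $p\in\cQ$. The dependencies of $M_R$ over $\Z/a$ then form a group $K\cong(\Z/a)^m$. By Section \ref{small}, its flat elements form a subgroup $T\oplus U$, where
\[
T\cong(\Z/a)^\tau,\qquad U\cong\Hom(\Z^u\oplus A_v,\Z/a).
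\]
Expose the long columns at the $\tau$ roots, and let $K_1\subseteq K$ be the subgroup orthogonal to them. W.h.p.\ these columns vanish on $U$ and map $T$ isomorphically onto $(\Z/a)^\tau$. Hence $K=T\oplus K_1$ and $K_1\cong(\Z/a)^N$, where now $N=m-\tau$. The flat elements of $K_1$ are those of $U$.

Let $C'$ be one of the other $N$ long columns. For $x\in U$ we have $x\cdot C'=0$ w.h.p. For $x\in K_1\setminus U$,
\[
\big|\E e^{2\pi\mathrm i\,x\cdot C'/a}\big|\le\big(1-\e(1-\cos(2\pi/a))\big)^{L/2}.
\]
By Fourier inversion, up to a negligible error, these $N$ columns act as independent uniform homomorphisms $K_1\to\Z/a$ which vanish on $U$.

Let $\Delta$ be the $N\times N$ diagonal matrix with $u$ entries $0$, $v$ entries $2$, one entry $s$, and all other diagonal entries $1$. Isomorphic subgroups of $(\Z/a)^N$ differ by a change of basis. So we can identify $U$ with the left kernel of $\Delta$. The dependencies of $M'$ over $\Z/a$ are then distributed as those of $\Delta H$, where $H$ is a uniform $N\times N$ matrix.

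Remove the $u$ zero rows, leaving $\Delta_1H_1$ with $H_1$ of size $(N-u)\times N$. The primes in $\cQ$ behave independently. For each of them, regard $H_1$ as the reduction of a Haar random matrix over the $p$-adic integers $\Z_p$. For a finite abelian $p$-group $G_p$ it is known \cite[Corollary 3.4]{Wo} that, as $N\to\infty$,
\begin{equation}\label{CL}
\Pr(\cok H_1\cong G_p)\to\frac{\prod_{j>u}(1-p^{-j})}{|G_p|^u\,|\Aut G_p|}.
\end{equation}
Let $A$ be the $p$-part of $A_v$. The matrix $\Delta_1H_1$ has the law of $H_1$ conditioned on $FH_1=0$, for a fixed surjection $F:\Z_p^{N-u}\to A$. This event has probability $|A|^{-N}$. All such surjections are equivalent under changes of basis, so averaging over $F$ gives
\[
\Pr(\cok\Delta_1H_1\cong G_p)=\frac{|A|^N\,|\Sur(G_p,A)|}{|\Sur(\Z_p^{N-u},A)|}\,\Pr(\cok H_1\cong G_p).
\]
The denominator is asymptotic to $|A|^{N-u}$. Multiplying over $p\in\cQ$ and applying Lemma \ref{poisson} proves (i). The limit in \eqref{CL} is a probability distribution \cite{Wo}, and $|\cok\Delta_1H_1|=|A|\,|\cok H_1|$. Hence the limits in (i) also sum to one.

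\paragraph{All primes.}
Let $\cQ$ be the set of primes up to $Q$. By Theorem \ref{T2}(ii), except with probability $O(1/\log Q)$, the torsion of $\Gamma$ outside $\cQ$ is trivial if $\nu_\infty\ge1$ and cyclic if $\nu_\infty=0$. Letting $n\to\infty$ and then $Q\to\infty$ in (i) gives (ii). On the same event $d_1,\dots,d_{n-1}$ are determined by $\nu_\infty$ and $\Gamma_\cQ$. So the laws in (iii) form a Cauchy sequence in total variation.

Finally, $\Gamma$ is finite and cyclic exactly when $\nu_\infty=0$ and $\nu_p\le1$ for every prime $p$. Given $u=0$ and $v$, the matrix $\Delta H$ has $w=\dim A_v/pA_v$ rows which are forced to vanish modulo $p$. Its co-rank is at most one with limiting probability
\[
\Big(1+\frac1{p^2-p}\Big)\prod_{j\ge2}(1-p^{-j})\quad\text{if }w=0,\qquad\prod_{j\ge2}(1-p^{-j})\quad\text{if }w=1,
\]
and $0$ if $w\ge2$. Thus $v$ must be $0$, or may be $1$ when $s$ is odd. Multiplying over $p$, and using $\prod_p(1+1/(p^2-p))=\zeta(2)\zeta(3)/\zeta(6)$, gives the formula in (iii).\qed

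\section{Further comments: The case $r\ge2$, and open cases}\label{further}

\paragraph{Proof of Theorem \ref{T4}.}
It is enough to take $r=2$. Let $M$ consist of the first column of each vertex. W.h.p.\ $M$ is tame, $|S_\emptyset|\le\log n$ and $\max_p\nu_p(M)\le\log^2n$. Add the second columns of the vertices of $S_\emptyset$. W.h.p.\ their random slots miss $S_\emptyset$, and then every remaining flat dependency, over any field, is constant.

A non-flat vector is orthogonal to a fresh column with probability at most $1-\e$, as we see by fixing all slots but one. So for a given $p$, $\lfloor n/3\rfloor$ further columns leave only constant dependencies, except with probability $e^{-\Omega(n)}$. Use one such batch for $p=\infty$. The rational rank is now $n$, and by \eqref{had} there are $O(n)$ exceptional primes. A second batch and a union bound deal with all of these.\qed

\paragraph{Open cases.}
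We have proved Theorems \ref{T2}--\ref{T4} only for fixed $s$. When $M$ is nonsingular we control its last invariant factor only at finitely many primes. For instance, we do not determine the probability that $\det M$ is square-free. We have not considered the weighted Models 2 and 3 of \cite{CF}.

\section{Appendix. The model without replacement for fixed $s$}\label{app}

This model is the model with replacement, conditioned on every column having its slots in distinct rows. For fixed $s$ and $r$ the condition has probability tending to $e^{-r\binom s2}>0$. Upper bounds on probabilities, and on expectations of non-negative variables, therefore transfer at the cost of a constant factor. This covers Lemma \ref{drift} and Theorems \ref{T2} and \ref{T4}.

Sections \ref{joint} and \ref{smith} also use the last assertion of Lemma \ref{compare}, with $d=j=0$. After the conditioning, \eqref{palm} still holds by symmetry. The ratios $W_i/\E W_i$ are still bounded and tend to one in probability. Given $\cA_0$, the reduced matrix is $M$ without replacement. Given $\cA_1$, it is $M_R$ without replacement, together with $m$ independent long columns conditioned on boundedly many pairs of their slots being distinct. Removing this last condition changes the law by $O(1/n)$ in total variation. The assertion follows, and so Theorems \ref{T1} and \ref{T3} hold in both models.

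\end{document}
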